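\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{cons}[thm]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
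\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mfF}{\mathfrak{F}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\ra}{\rightarrow}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\RigSm}{\mathrm{RigSm}}
\newcommand{\Tub}{\mathrm{Tub}}
\newcommand{\wTub}{\widetilde{\mathrm{Tub}}}
\newcommand{\Psh}{\mathbf{Psh}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\RigH}{\mathbf{RigH}}
\newcommand{\RigSH}{\mathbf{RigSH}}
\newcommand{\RigDA}{\mathbf{RigDA}}
\newcommand{\RigDM}{\mathbf{RigDM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Motivic tilting and the open unit disc}
\author{Claude}
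\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which cohomology theories of smooth rigid analytic varieties over a perfectoid base can be tilted: they are exactly those which are invariant under the \emph{open} unit disc. The resulting equivalence holds for sheaves of spaces, in the analytic, Nisnevich and \'etale topologies, over any perfectoid space which is locally of finite dimension, and it varies in a family with the untilt. This extends Vezzani's motivic Fontaine--Wintenberger theorem to arbitrary coefficients and to theories, such as de Rham cohomology, for which the closed ball is not contractible.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the work of Fontaine and Wintenberger \cite{fw} and of Scholze \cite{scholze}, a perfectoid field $K$ and its tilt $K^\flat$ have the same finite \'etale covers. Vezzani \cite{vezz-fw} extended this to smooth rigid varieties of any dimension, at the level of Ayoub's motives \cite{ayoub-rig}. For every $\Q$-algebra $\Lambda$ he constructed a monoidal equivalence
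\[
\RigDM^{\eff}_{\et}(K^\flat,\Lambda)\simeq\RigDM^{\eff}_{\et}(K,\Lambda).
\]
Bambozzi and Vezzani \cite{bv} allowed coefficients over $\Z[1/p]$. Le Bras and Vezzani \cite{lbv} proved the rational statement over perfectoid spaces which are locally of finite Krull dimension, and they spread rational motives out to the Fargues--Fontaine curve. Scholze \cite[Proposition 6.8]{berk-mot} proved a tilting equivalence for Berkovich motives over arc-stacks of residue characteristic $p$; there $p$ is automatically invertible. All these results concern stable theories which satisfy \'etale descent and are invariant under the closed unit ball $\B^1$.

In this paper we remove stability and \'etale descent, and we find the exact amount of homotopy invariance that tilting requires. Let $\D$ be the open unit disc and let $\tau$ be the analytic, the Nisnevich or the \'etale topology. We write $\RigH^{\D}_\tau(S)$ for the $\infty$-category of $\tau$-sheaves of spaces $F$ on smooth spaces over $S$ such that $F(X)\simeq F(X\times\D)$. This condition is strictly weaker than $\B^1$-invariance, even for rational \'etale theories. For instance, it is satisfied by ordinary (not overconvergent) de Rham cohomology.

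For a perfectoid space $P$ of characteristic $p$, let $\mcY(P)=\mcY_{[0,\infty)}(P)$ be the space of Fargues and Fontaine. It contains $P$ and all its untilts. We call an adic space \emph{admissible} if it is locally sousperfectoid of finite Krull dimension.

\begin{thm*}[\ref{main}]
Let $P$ be an admissible perfectoid space of characteristic $p$. For every admissible space $S$ over $\mcY(P)$ there is a functor
\[
\mfF_S\colon\RigH^{\D}_\tau(P)\ra\RigH^{\D}_\tau(S)
\]
which preserves colimits and finite products and is natural in $(P,S)$. If $S$ is an untilt of $P$, then $\mfF_S$ is an equivalence.
\end{thm*}

The functor is explicit. Let $\varpi$ be a pseudo-uniformizer with $\varpi^3\mid p$. A subdomain $\{|g_1|,\ldots,|g_m|\leq|\varpi|\}$ of a ball, which we call a \emph{tube}, depends only on the polynomials $g_i$ modulo $\varpi$. It therefore makes sense over both $P$ and $S$, and $\mfF_S$ sends the first version to the second. Localizing further, we obtain the following statement for the categories of \cite{agv}.

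\begin{cor*}[\ref{coeff}]
For every admissible perfectoid space $S$ and every commutative ring spectrum $\Lambda$ there are monoidal equivalences
\[
\RigSH^{\eff}_\tau(S^\flat,\Lambda)\simeq\RigSH^{\eff}_\tau(S,\Lambda),\qquad
\RigSH_\tau(S^\flat,\Lambda)\simeq\RigSH_\tau(S,\Lambda).
\]
\end{cor*}

We deduce from it the theorem of \cite{vezz-fw} (Corollary \ref{recover}). We also obtain an integral and unstable version of the functor of \cite{lbv} to the Fargues--Fontaine curve (Corollary \ref{curve}). Our second result shows that the remaining invariance hypothesis is necessary.

\begin{thm*}[\ref{sharp}]
Let $F$ be a $\tau$-sheaf on smooth spaces over an affinoid perfectoid space $S$ of finite Krull dimension. There is a sheaf $F^\flat$ over $S^\flat$ with the same values on tubes, functorially in their reductions, if and only if $F$ is $\D$-invariant. In this case $F^\flat$ is unique up to equivalence.
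\end{thm*}

With the analytic affine line in place of $\D$, as in \cite{dy}, the \'etale homotopy categories over $K$ and $K^\flat$ are not even abstractly equivalent (Proposition \ref{A1}).

\vspace{0.3cm}

Here is an outline of the proof. Put $I=\bigcup_{\varepsilon>0}(\varpi^{2+\varepsilon})$. Tubes and polynomial maps modulo $I$ form a category $\Tub$ which does not depend on $S$. The fibers of reduction modulo $I$ are open polydiscs, so every $\D$-invariant sheaf defines a presheaf on $\Tub$. Passing to left adjoints, we get the two oblique functors in the diagram
\[
\xymatrix{
&\Psh(\Tub)\ar[dl]\ar[dr]\\
\RigH^{\D}_\tau(P)\ar[rr]^{\mfF_S}&&\RigH^{\D}_\tau(S).
}
\]
We show that the left one is a localization and that the right one factors through it. Two facts are needed. First, over a perfectoid base, tubes of the fixed radius $|\varpi|$ see every smooth variety locally. Second, an arbitrary cover is not defined modulo $\varpi$, but it can be refined by finitely many steps, each of which is. The proof uses no alterations, cancellation or duality.

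Several ingredients have precedents. The passage from tubes to their reductions is modeled on Berthelot's weak fibration theorem \cite{berth}, and the principle that close maps are homotopic is central to \cite{vezz-fw}. Our main external input is the theorem of Gabber and Ramero \cite{gr} on the cotangent complex of valuation rings. The approximation of roots in the \'etale case adapts the argument of \cite[Proposition 3.8]{scholze}. Jahnke and Kartas \cite{jk} use reduction modulo $\varpi$ in a similar spirit to control the first-order theory of perfectoid fields.

\vspace{0.3cm}

Sections \ref{pre} and \ref{motives} fix the language. In Section \ref{tubes} we study the category of tubes, and in Section \ref{descent} we transport descent from one base to another. The main theorem and its corollaries are proved in Section \ref{mainthm}, and the converse in Section \ref{optimal}. The appendix contains the proofs of two approximation results.

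\section{Generalities on adic spaces}\label{pre}

We fix a prime $p$. All adic spaces are over $\Z_p$. Sheaves and presheaves take values in the $\infty$-category of spaces unless we say otherwise, and descent means \v{C}ech descent.

\begin{dfn}
An \emph{affinoid} is a space $\Spa(A,A^+)$ of finite Krull dimension, with $A$ a sousperfectoid Tate ring \cite[Section 6.3]{sw}. An adic space is \emph{admissible} if it has an open cover by affinoids. For such a space $S$, we let $\RigSm/S$ be the category of adic spaces over $S$ which are locally \'etale over some ball $\B^n_S$.
\end{dfn}

Sousperfectoid rings are uniform. They are stable under rational localizations, finite \'etale extensions and $A\mapsto A\langle\chi\rangle$. The Krull dimension is governed by the ranks of the valuations, and these increase by at most $n$ in relative dimension $n$. So the objects of $\RigSm/S$ are admissible. If $X$ is affinoid with pseudo-uniformizer $\varpi$, then $\mcO^+(X)$ is $\varpi$-adically complete and $\varpi$-torsion free, and $\mcO^+(X\times\B^1)=\mcO^+(X)\langle\chi\rangle$.

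\begin{dfn}
The topology $\an$ is generated by open covers. The topology $\et$ is generated by open covers and finite \'etale surjections. The topology $\Nis$ is generated by open covers and by the following families, for $X$ affinoid (compare \cite[Section 1.4]{agv}). Take a finite affine Nisnevich cover $\{\Spec A_j\}$ of $\Spec(\mcO^+(X)/\varpi)$, lift it to an \'etale cover of the formal spectrum of $\mcO^+(X)$, and pass to the generic fibers $X_j\ra X$. The letter $\tau$ denotes any of these three topologies.
\end{dfn}

In the last case, a map of affinoids $Y\ra X$ factors through $X_j$ if and only if $\mcO^+(X)/\varpi\ra\mcO^+(Y)/\varpi$ factors through $A_j$.

\begin{rmk}\label{stalks}
Sheaves on a spectral space of finite Krull dimension are hypercomplete \cite[Theorem 3.12]{cm}. Hence a map of analytic sheaves on $\RigSm/S$ is an equivalence if it is so on the stalks at all points $x\in X\in\RigSm/S$. The stalk functors preserve colimits and finite limits.
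\end{rmk}

\begin{lemma}\label{hensel}
Let $Y_1\ra Y$ be a finite \'etale map of affinoids. Locally on $Y$ there are a monic $\Pi\in\mcO^+(Y)[\chi]$ and an integer $N$ such that $Y_1=\{\Pi=0\}$ and such that $Y_1$ is a retract, over $Y$, of $\{|\Pi|\leq|\varpi^N|\}\subset Y\times\B^1$.
\end{lemma}

\begin{proof}
The residue fields of $Y$ are infinite, so $\mcO(Y_1)$ is locally generated by one element. After rescaling this element, its characteristic polynomial $\Pi$ has coefficients in $\mcO^+(Y)$. The ideal $(\Pi,\Pi')$ of $\mcO^+(Y)[\chi]$ contains some $\varpi^k$. Put $N=2k+1$. On $\{|\Pi|\leq|\varpi^N|\}$ we have $|\Pi'|\geq|\varpi^k|$. Newton's iteration starting at $\chi$ therefore converges to a root of $\Pi$, and it is constant where $\Pi(\chi)=0$.
\end{proof}

Let $P=\Spa(R,V)$ be affinoid perfectoid of characteristic $p$, with pseudo-uniformizer $\varpi$. We put $\mcY(P)=\{[\varpi]\neq0\}\subset\Spa W(V)$. This construction glues to arbitrary $P$. Every untilt of $P$, including $P$ itself, maps to $\mcY(P)$ by Fontaine's map $\theta$. If $P$ is admissible, then so is $\mcY(P)$. Indeed it is locally sousperfectoid, and it is covered by a perfectoid space whose tilt is the perfection of the open disc over $P$ \cite[Proposition II.1.1]{fs}.

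\begin{assu}\label{assu}
For the rest of this section, in Sections \ref{tubes} and \ref{descent}, and in the appendix, we fix an affinoid perfectoid $P=\Spa(R,V)$ of characteristic $p$ and finite Krull dimension, and a pseudo-uniformizer $\varpi\in V$. Exponents of $\varpi$ lie in $\Z[1/p]$. We put
\[
I=\bigcup_{\varepsilon>0}\varpi^{2+\varepsilon}V,\qquad \bar V=V/I.
\]
\end{assu}

\begin{dfn}
A \emph{base} for $\varpi$ is an affinoid $S$ over $\mcY(P)$ with $p\in[\varpi]^3\mcO^+(S)$. Over $S$ we write $\varpi^a$ for $[\varpi^a]$, and $I$ for the ideal generated by the elements $\varpi^{2+\varepsilon}$. The letter $U$ always denotes a base which is an untilt of $P$. A \emph{test ring} is a $\bar V$-algebra $C^+/I$, where $\Spa(C,C^+)\ra P$ is a geometric point.
\end{dfn}

If $S$ is a base and $X\in\RigSm/S$ is affinoid, then $\mcO^+(X)/I$ is a $\bar V$-algebra. For an untilt we have $\mcO^+(U)/I=\bar V$.

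\begin{rmk}\label{points}
Let $\Spa(M,M^+)\ra X$ be a geometric point. As $V$ is perfect, the map $V\ra M^+/p$ lifts to $V\ra M^{\flat+}$. So $M^+/I=M^{\flat+}/I$ is a test ring. By the tilting equivalence \cite{scholze}, every test ring arises in this way from a geometric point of any given untilt $U$.

A function on the affinoid $X$ lies in $\varpi\mcO^+(X)$ [resp.\ $I\mcO^+(X)$] if and only if its value at each geometric point lies in $\varpi M^+$ [resp.\ $IM^+$]. For $I$, this uses that $X$ is quasi-compact.
\end{rmk}

The next statement is a variant of the cotangent smoothness of valuation rings over a perfectoid valuation ring \cite{bouis}. See \cite[Appendix A]{mao} for a similar use of the algebraic closure.

\begin{prop}\label{flat}
Let $S$ be a base, $x\in X\in\RigSm/S$ and $\bar O=\mcO^+_{X,x}/I$. Then the cotangent complex $\LL_{\bar O/\bar V}$ is a flat module in degree $0$.
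\end{prop}

\begin{proof}
Let $(L,L^+)$ be the completed residue field at $x$, so that $\bar O=L^+/I$. Let $M$ be a completed algebraic closure of $L$, let $M^+$ be a valuation ring of $M$ extending $L^+$, and put $B=M^+/I=M^{\flat+}/I$. The rings $V$ and $M^{\flat+}$ are perfect and $\varpi$-torsion free, so $\LL_{B/\bar V}=0$. The transitivity triangle and flat base change give
\[
\LL_{\bar O/\bar V}\otimes^{\LL}_{\bar O}B\simeq\LL_{B/\bar O}[-1]\simeq\LL_{M^+/L^+}\otimes^{\LL}_{M^+}B[-1].
\]
For any extension of valuation rings, the cotangent complex has $H_i=0$ for $i\geq2$ and torsion-free $H_1$ (\cite[Theorem 6.5.8]{gr}; see also \cite[Theorem 4.3.1]{maex}). Hence it has homological Tor-amplitude in $[0,1]$. The left hand side is connective, so it is a flat module. We conclude because $\bar O\ra B$ is faithfully flat.
\end{proof}

\section{Categories of motives}\label{motives}

Over any admissible space, the open unit disc $\D$ is the pullback of $\Spa\Z_p[[\chi]]$. Over a base it is the union of the discs $\{|\chi|\leq|\varpi^{1/p^k}|\}$. As a sheaf, it is therefore the colimit of
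\begin{equation}\label{ck}
\B^1\xrightarrow{c_0}\B^1\xrightarrow{c_1}\B^1\ra\cdots,\qquad c_k=\varpi^{1/p^k-1/p^{k+1}}.
\end{equation}

\begin{dfn}
Let $S$ be admissible. We let $\RigH^{\D}_\tau(S)$ [resp.\ $\RigH_\tau(S)$] be the full subcategory of $\Sh_\tau(\RigSm/S)$ of sheaves $F$ such that $F(X)\ra F(X\times\D)$ [resp.\ $F(X)\ra F(X\times\B^1)$] is an equivalence for all $X$. We write $L$ for the localization functor onto $\RigH^{\D}_\tau(S)$.
\end{dfn}

The maps $E\times\D\ra E$ are stable under products, so $L$ preserves finite products. Pullback makes $\RigH^{\D}_\tau(S)$ contravariant in $S$. Invariance is a local condition on $S$, so this functor satisfies hyperdescent for open covers by Remark \ref{stalks}.

Since $\D$ is locally on $S$ an increasing union of affinoids which contract to the origin under the action of $\B^1$, we have $\RigH_\tau(S)\subset\RigH^{\D}_\tau(S)$. Tensoring $\RigH_\tau(S)$ with modules over a commutative ring spectrum $\Lambda$ gives the category $\RigSH^{\eff}_\tau(S,\Lambda)$ of \cite{agv}. Inverting the reduced motive of $\T^1=\{|\chi|=1\}$ then gives $\RigSH_\tau(S,\Lambda)$.

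\begin{exm}\label{dR}
Let $K$ be a perfectoid field of characteristic $0$ and consider the \'etale sheaf $X\mapsto R\Gamma(X,\Omega^\bullet_{X/K})$. For $X$ affinoid, termwise integration in $\chi$ converges on every smaller disc. It makes the endomorphism $c_k^*$ of $\Omega^\bullet(X\times\B^1)$ homotopic to $0^*$. So de Rham cohomology is $\D$-invariant. It is not $\B^1$-invariant, since the form $\sum_kp^k\chi^{p^k-1}d\chi$ on $\B^1$ is not exact.
\end{exm}

\section{Tubes}\label{tubes}

\begin{dfn}
A \emph{tube} $t$ consists of an integer $n\geq0$ and finitely many polynomials $g_i\in\bar V[x_1,\ldots,x_n]$, called its \emph{equations}. For a $\bar V$-algebra $B$ we put
\[
Q_t(B)=\{\xi\in B^n: g_i(\xi)\in\varpi B\text{ for all }i\}.
\]
A morphism $s\ra t$ is a tuple of polynomials over $\bar V$ which maps $Q_s(B)$ into $Q_t(B)$ for every test ring $B$. Two tuples are identified if they induce the same maps for all test rings. We denote this category by $\Tub$ or $\Tub_\varpi$, and the presheaf represented by $t$ by $h_t$.
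\end{dfn}

The category $\Tub$ has finite products. We let $\ba$ be the tube with one variable and no equations, and $\bo$ the tube with one variable $x$ and the single equation $x$. The presheaf $h_{\ba}$ is a presheaf of $\bar V$-algebras, and $h_{\bo}$ is an ideal in it.

\begin{cons}
Let $S$ be a base. We put $W^S_t=\{|g_i|\leq|\varpi|\text{ for all }i\}\subset\B^n_S$, using any lifts of the $g_i$. Let $Q^S_t$ be the analytic sheaf associated to $X\mapsto Q_t(\mcO^+(X)/I)$, for $X$ affinoid. By Remark \ref{points} it is functorial in $t$. Extending by colimits, we obtain an adjunction
\[
\rho_S^*\colon\Psh(\Tub)\rightleftarrows\Sh_{\an}(\RigSm/S)\colon\rho_{S*},\qquad\rho_S^*h_t=Q^S_t.
\]
The sheaf $Q^S_t$ is the quotient of $W_t^S$ by the free action of $(\varpi^2\D)^n$ by translations. Hence $LW^S_t\simeq LQ^S_t$, and
\begin{equation}\label{value}
(\rho_{S*}F)(t)\simeq F(W^S_t)\qquad\text{for }F\in\RigH^{\D}_\tau(S).
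\end{equation}
\end{cons}

\begin{rmk}\label{liftpts}
For an untilt $U$ and a test ring $B$, every element of $Q_t(B)$ is the reduction of a geometric point of $W^U_t$. This follows from Remark \ref{points} by lifting coordinates.
\end{rmk}

We need two approximation results. Both are proved in Appendix \ref{approx}.

\begin{prop}\label{lifting}
Let $A\ra B$ be a ring map such that $\LL_{B/A}$ is a flat module in degree $0$. Let $\xi\in B^n$ be a common zero of $f_1,\ldots,f_m\in A[x_1,\ldots,x_n]$ and let $N\geq1$. There exist a polynomial ring $A[z]=A[z_1,\ldots,z_l]$, a point $\zeta\in B^l$, a finitely generated ideal $J\subset A[z]$ vanishing at $\zeta$, and $\sigma\in A[z]^n$ such that $\sigma(\zeta)=\xi$ and $f_i(\sigma)\in J^N$ for all $i$.
\end{prop}

\begin{prop}\label{basis}
Let $U$ be an untilt and $x\in X\in\RigSm/U$. The inclusion of some open neighborhood $X'$ of $x$ factors as $X'\ra W^U_t\ra X$ for some tube $t$.
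\end{prop}

\begin{cor}\label{conservative}
A map of analytic sheaves on $\RigSm/U$ which is an equivalence on every $W^U_t$ is an equivalence.
\end{cor}

\begin{proof}
The induced map on a stalk is a filtered colimit of arrows. By Proposition \ref{basis}, each of these arrows maps to a later one through an arrow which is an equivalence. So the colimit is an equivalence, and Remark \ref{stalks} applies.
\end{proof}

Now fix a base $S$ and a point $x\in X\in\RigSm/S$, and put $\bar O=\mcO^+_{X,x}/I$. Let $\mcN_x$ be the category of pairs $(t,\xi)$ with $\xi\in Q_t(\bar O)$. The stalk of $Q^S_t$ at $x$ is $Q_t(\bar O)$, so for every $E\in\Psh(\Tub)$ we have
\begin{equation}\label{stalk}
(\rho_S^*E)_x=\varinjlim_{(t,\xi)\in\mcN_x^{\mathrm{op}}}E(t).
\end{equation}

\begin{lemma}\label{refine}
Let $(t,\xi)\in\mcN_x$ and $N\geq3$. Suppose given finitely many polynomials $f_j$ over $\bar V$ and elements $b_j\in\bar V$ with $f_j(\xi)\in b_j\bar O$. There is a morphism $\sigma\colon(s,\zeta)\ra(t,\xi)$ such that $f_j(\sigma)\in b_j\bar V[z]+J^N$, where $J\subset\bar V[z]$ is generated by the equations of $s$. In particular $f_j(\sigma)$ maps $Q_s(B)$ into $b_jB$ for all $B$.
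\end{lemma}

\begin{proof}
The point $\xi$ extends to a solution in $\bar O$ of the system $g_i(x)=\varpi y_i$, $f_j(x)=b_jy'_j$. By Proposition \ref{flat} we may apply Proposition \ref{lifting} to this system. Let $s$ be a tube whose equations generate the resulting ideal $J$, and keep the $x$-components of $\sigma$. They define a morphism $s\ra t$ because $g_i(\sigma)\in\varpi\bar V[z]+J$. Finally $J^3$ vanishes on $Q_s(B)$, since $\varpi^3=0$ in $\bar V$.
\end{proof}

\begin{prop}\label{lex}
The category $\mcN_x$ is cofiltered, and $\rho_S^*$ preserves finite limits.
\end{prop}

\begin{proof}
The category $\mcN_x$ has finite products. Two parallel morphisms are equalized by applying Lemma \ref{refine} to their difference, with $b_j=0$. The second claim follows from \eqref{stalk} and Remark \ref{stalks}.
\end{proof}

We now compare analytic functions over two different bases. Let $U$ be an untilt and write $W_t=W^U_t$.

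\begin{lemma}\label{lip}
Let $Y\in\RigSm/U$ be affinoid and let $\phi,\psi\colon Y\ra W_t$ have coordinates which are congruent modulo $\varpi^2\mcO^+(Y)$. Then $\phi^*f\equiv\psi^*f$ modulo $\varpi\mcO^+(Y)$ for all $f\in\mcO^+(W_t)$.
\end{lemma}

\begin{proof}
Write $\psi=\phi+\varpi^2v$. The formula $\phi+\varpi\chi v$ defines a map $Y\times\B^1\ra W_t$. The pullback of $f$ lies in $\mcO^+(Y)\langle\chi\rangle$, so its values at $\chi=0$ and $\chi=\varpi$ are congruent modulo $\varpi$.
\end{proof}

By Remark \ref{points}, a morphism $s\ra t$ lifts to a polynomial map $W_s\ra W_t$, and the lift is unique modulo $I\mcO^+(W_s)$. By the lemma,
\[
\mcR(t)=\mcO^+(W_t)/\varpi
\]
is a presheaf of $V/\varpi$-algebras on $\Tub$. It is defined in terms of $U$, but it recovers the structure sheaf over any base.

\begin{prop}\label{structure}
For every base $S$ there is an isomorphism $\rho_S^*\mcR\cong\mcO^+/\varpi$ of analytic sheaves of $V/\varpi$-algebras on $\RigSm/S$.
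\end{prop}

\begin{proof}
Polynomial functions give a map of algebras $h_{\ba}\ra\mcR$. Its kernel is $h_{\bo}$ by Remarks \ref{points} and \ref{liftpts}. We have $\rho_S^*h_{\ba}=\mcO^+/I$ and $\rho_S^*h_{\bo}=\varpi\mcO^+/I$. By Proposition \ref{lex} we get an injection $\mcO^+/\varpi\ra\rho_S^*\mcR$.

For surjectivity we use \eqref{stalk}. Let $(t,\xi)\in\mcN_x$ and $f\in\mcO^+(W_t)$, and put $A=\mcO^+(U)$. We must show that, after pullback along a morphism of $\mcN_x$, the function $f$ is congruent modulo $\varpi$ to a polynomial over $A$. Since $W_t$ is a Weierstrass domain, polynomials over $A[1/\varpi]$ are dense in $\mcO(W_t)$. So
\[
f\equiv\varpi^{-N}f_0\pmod{\varpi\mcO^+(W_t)}
\]
for some $N\geq0$ and some polynomial $f_0$ over $A$. We argue by induction on $N$, the case $N=0$ being the goal.

If $N\geq1$, then $|f_0|\leq|\varpi|$ on $W_t$. Thus $f_0$ defines a morphism $t\ra\bo$, and so $f_0(\xi)\in\varpi\bar O$. Lemma \ref{refine} gives $\sigma\colon(s,\zeta)\ra(t,\xi)$ with $f_0(\sigma)\in\varpi\bar V[z]+J^{N+2}$. Lift $\sigma$ and the equations of $s$ to $A[z]$. As $I\subset\varpi A$, we get $f_0(\sigma)=\varpi f_1+j$ with $f_1\in A[z]$ and with $j$ in the $(N+2)$-th power of the ideal of the lifted equations. On $W_s$ we have $|j|\leq|\varpi^{N+2}|$. Hence $\sigma^*f\equiv\varpi^{-(N-1)}f_1$ modulo $\varpi\mcO^+(W_s)$, which completes the induction.
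\end{proof}

\section{Descent modulo a pseudo-uniformizer}\label{descent}

We keep an untilt $U$ and the notation $W_t=W^U_t$.

\begin{dfn}
A function on $W_s$ is \emph{nearly polynomial} if it is congruent modulo $I\mcO^+(W_s)$ to a polynomial over $\mcO^+(U)$. We let $\wTub$ be the category whose objects are tubes and whose morphisms $s\ra t$ are the maps $W_s\ra W_t$ with nearly polynomial coordinates. We write $\tilde h_t$ for the presheaf on $\wTub$ represented by $t$.
\end{dfn}

By Remark \ref{liftpts} there are functors
\[
\Tub\xleftarrow{q}\wTub\xrightarrow{u}\RigSm/U,\qquad u(t)=W_t,
\]
and both preserve finite products. We write $q^*,u^*$ for restriction of presheaves, and $q_*,u_*$ for their right adjoints. Let $\mcI$ be the presheaf of groups $t\mapsto I\mcO^+(W_t)$ on $\wTub$. If $t$ has $n$ variables, then $\mcI^n$ acts freely on $\tilde h_t$ by translations, and
\begin{equation}\label{quot}
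\tilde h_t/\mcI^n=q^*h_t.
\end{equation}

We call $H\in\Psh(\wTub)$ \emph{invariant} if $H(t)\simeq\varprojlim_kH(t\times\ba)$ for all $t$, the limit being taken along the multiplications by the elements $c_k$ of \eqref{ck}. By \eqref{value}, the presheaf $q^*\rho_{S*}F$ is invariant for every base $S$ and every $F\in\RigH^{\D}_\tau(S)$. For $S=U$ it is naturally equivalent to $u^*F$.

\begin{lemma}\label{contract}
Let $H$ be invariant.
\begin{enumerate}
\item If $\mcI^n$ acts freely on a presheaf of sets $E$, then $\Map(E/\mcI^n,H)\simeq\Map(E,H)$.
\item If $H=q^*G$, then $G\simeq q_*H$. That is, $\Map(E,G)\simeq\Map(q^*E,H)$ for all $E\in\Psh(\Tub)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the colimit of $\tilde h_{\ba}$ along the maps $c_k$. The localization $L'$ onto invariant presheaves is generated by the projections $E\times D\ra E$, so it preserves finite products. We embed $D$ in $u^*\mcO^+$, multiplying the $k$-th term by $\varpi^{1/p^k}$. Then $0$ and all the $c_k$ are global sections of $D$. The multiplication $D\times u^*\mcO^+\ra u^*\mcO^+$ shows that the endomorphism $c_k$ of $L'u^*\mcO^+$ factors through the final object. But $\mcI$ is the colimit of $u^*\mcO^+$ along the maps $c_k$. So $L'\mcI$ is final.

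The quotient $E/\mcI^n$ is the colimit of the simplicial object $E\times(\mcI^n)^{\times\bullet}$, which proves (1). By (1) and \eqref{quot} we have $(q_*H)(t)=\Map(q^*h_t,H)\simeq H(t)=G(t)$, which proves (2).
\end{proof}

Next we single out some covers which are defined modulo $\varpi$.

\begin{dfn}
A \emph{$\tau$-rule} is a finitely presented $V/\varpi$-algebra $A$ together with a finite family of finitely presented $A$-algebras $A_j$, of one of the following types.
\begin{itemize}
\item[(R0)] $A=0$, with the empty family.
\item[(R1)] $A=(V/\varpi)[f]$, with $A[v]/(f-\varpi^{1/p}v)$ and $A[v]/(fv-\varpi^{1/p})$.
\item[(R2)] Only if $\tau=\Nis$: any $A$, with a Nisnevich cover $\{\Spec A_j\}$ of $\Spec A$.
\item[(R3)] Only if $\tau=\et$: $A=(V/\varpi)[e_0,\ldots,e_d]/(e_i-1)$ for some $1\leq i\leq d$, with the single algebra $A[\chi]/(\sum_je_j\chi^j)$.
\end{itemize}
\end{dfn}

\begin{lemma}\label{rules}
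Let $S$ be a base, let $X\in\RigSm/S$ be affinoid and let $(A,A_j)$ be a $\tau$-rule. Every map $A\ra\mcO^+(X)/\varpi$ extends to some $A_j$, locally on $X$ for $\tau$.
\end{lemma}

\begin{proof}
This is clear for (R0) and (R2). For (R1), use the open sets $|f|\leq|\varpi^{1/p}|$ and $|f|\geq|\varpi^{1/p}|$. For (R3), lift the polynomial to $\mcO^+(X)$, keeping $e_i=1$. Let $x\in X$ and let $(M,M^+)$ be as in the proof of Proposition \ref{flat}. If the polynomial had no root in $M^+$, it would equal $e_0\prod(1-\chi/\alpha)$ with all $|\alpha|>1$, contradicting $e_i=1$. The separable closure of the residue field at $x$ is dense in $M$. So there is a root modulo $\varpi$ on an \'etale neighborhood of $x$.
\end{proof}

The following proposition is the core of the paper.

\begin{prop}\label{core}
Let $S$ be any base, $F\in\RigH^{\D}_\tau(S)$ and $H=q^*\rho_{S*}F$. Then $u_*H$ lies in $\RigH^{\D}_\tau(U)$ and the counit $u^*u_*H\ra H$ is an equivalence.
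\end{prop}

\begin{proof}
We split the argument into six steps.

{\it Step 1}: Call a sieve on $t\in\wTub$ \emph{good} if each of its pullbacks $\Sigma\subset\tilde h_s$ satisfies $H(s)\simeq\Map(\Sigma,H)$. Good sieves form a Grothendieck topology. Indeed, suppose that $\Sigma$ is good and that $\Sigma'$ becomes good on every member of $\Sigma$. Then both inclusions $\Sigma\cap\Sigma'\subset\Sigma$ and $\Sigma\cap\Sigma'\subset\Sigma'$ are colimits of good sieves, so $\Map(-,H)$ inverts them; the same holds after any pullback. We say that a statement holds \emph{$H$-locally} if it holds on all members of a good sieve. Such reductions can be iterated finitely many times.

{\it Step 2}: Let $a_\tau$ denote $\tau$-sheafification. Let $E'\ra E$ be a map of presheaves of sets on $\Tub$ which becomes an epimorphism under $a_\tau\rho_S^*$. We claim that every $e\in E(t)$ lifts $H$-locally to $E'$.

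Let $\Sigma\subset h_t$ be the sieve on which $e$ lifts. By Proposition \ref{lex}, the functor $a_\tau\rho_S^*$ inverts this inclusion. The preimage $\tilde\Sigma\subset\tilde h_t$ of $\Sigma$ is stable under $\mcI^n$, with quotient $q^*\Sigma$. Lemma \ref{contract} gives
\[
\Map(\tilde\Sigma,H)\simeq\Map(q^*\Sigma,H)\simeq\Map(\Sigma,\rho_{S*}F)\simeq\Map(\rho_S^*\Sigma,F)\simeq H(t).
\]
The pullbacks of $\tilde\Sigma$ are sieves of the same kind, so $\tilde\Sigma$ is good.

We apply the claim in two cases. The first is the map $h_{\ba}\ra\mcR$, which qualifies by Proposition \ref{structure}. The second is the map $\coprod_j\Hom(A_j,\mcR)\ra\Hom(A,\mcR)$ attached to a $\tau$-rule. Here $\Hom(A,\mcR)$ is a finite limit of powers of $\mcR$, so $\rho_S^*$ sends it to $\Hom(A,\mcO^+/\varpi)$, and similarly for the $A_j$. This map therefore qualifies by Lemma \ref{rules}. We obtain:
\begin{itemize}
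\item[(a)] every $f\in\mcO^+(W_t)$ is $H$-locally congruent modulo $\varpi$ to a polynomial over $\mcO^+(U)$;
\item[(b)] for every $\tau$-rule, each map $A\ra\mcO^+(W_t)/\varpi$ extends $H$-locally to some $A_j$.
\end{itemize}

{\it Step 3}: We show that the counit is an equivalence. Nearly polynomial functions form a subpresheaf of algebras of $u^*\mcO^+$. Applying (a) three times, any $f\in\mcO^+(W_s)$ can be written $H$-locally as $f_0+\varpi f_1+\varpi^2f_2+\varpi^3f_3$, with $f_0,f_1,f_2$ nearly polynomial and $f_3\in\mcO^+$. As $\varpi^3\in I$, the function $f$ is $H$-locally nearly polynomial. Thus every map $W_s\ra W_t$ is $H$-locally a morphism of $\wTub$. The inclusion $\tilde h_t\subset u^*W_t$ is therefore a colimit of good sieves, and
\[
(u_*H)(W_t)=\Map(u^*W_t,H)\simeq H(t).
\]

{\it Step 4}: Say that a sieve $\Sigma$ on $X\in\RigSm/U$ is an \emph{$H$-cover} if every map $W_t\ra X$ lies $H$-locally in $\Sigma$. By Step 1, the $H$-covers form a Grothendieck topology. The presheaf $u_*H$ is a sheaf for it, because $u^*\Sigma\subset u^*X$ is then a colimit of good sieves. We show that open covers are $H$-covers.

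By pullback it is enough to treat affinoids. The empty cover of the empty space is handled by (R0). Any other open cover of an affinoid is refined by a composition of covers of the form $\{|f|\leq1\}\cup\{|f|\geq1\}$ (Tate's lemma, see \cite[Lemma 2.4.19 and Proposition 2.4.20]{kl}). So let $f\in\mcO(W_t)$, and choose $k\in\N$ with $\varpi^{k/p}f\in\mcO^+(W_t)$. We prove by induction on $k$ that $H$-locally one of $|f|\leq1$ and $|f|\geq1$ holds everywhere. This is clear for $k=0$. For $k\geq1$, apply (R1) to $\varpi^{k/p}f$. In the first case $\varpi^{(k-1)/p}f\in\mcO^+$, and the induction hypothesis applies. In the second case $|\varpi^{k/p}f|\geq|\varpi^{1/p}|$, so $|f|\geq1$.

{\it Step 5}: We show that all $\tau$-covers are $H$-covers. For $\tau=\Nis$ this follows from (R2), since a finite affine Nisnevich cover descends to a finitely presented algebra.

Let $\tau=\et$. By Step 4 and Lemma \ref{hensel}, it suffices to prove the following. If $\Pi\in\mcO^+(W_t)[\chi]$ is monic of degree $d\geq1$ and $k\in\frac1p\N$, then $H$-locally there is $a\in\mcO^+$ with $|\Pi(a)|\leq|\varpi^k|$. For $k=0$ take $a=0$. Suppose that $a$ is given for $k$, and write $\Pi(a+\chi)=\sum_je_j\chi^j$. By Step 4 we may assume that $|e_0|\geq|\varpi^{k+1/p}|$ everywhere, since $a$ itself works where the opposite inequality holds. Fix $\varepsilon\in\Z[1/p]$ with $0<d\varepsilon\leq1-1/p$.

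As $e_d=1$ and $e_0$ is invertible, at each point there is a largest $r\in\varepsilon\N$ such that $\max_{j\geq1}|e_j\varpi^{rj}|\geq|e_0|$. Let the maximum be attained at $i\geq1$, and put $e=e_i\varpi^{ri}$. By the maximality of $r$, at this point we have
\[
|e_j\varpi^{rj}|\leq|e|\leq|e_0\varpi^{-d\varepsilon}|\qquad(0\leq j\leq d).
\]
For fixed $(r,i)$ these inequalities define an open set, so by Step 4 we may assume that they hold everywhere. Then $e^{-1}\Pi(a+\varpi^r\chi)$ has coefficients in $\mcO^+$, and its $i$-th coefficient is $1$. By (R3) there is $H$-locally some $b\in\mcO^+$ with
\[
|\Pi(a+\varpi^rb)|\leq|e\varpi|\leq|\varpi^{k+1-d\varepsilon}|\leq|\varpi^{k+1/p}|.
\]
This completes the induction.

{\it Step 6}: We now know that $u_*H$ is a $\tau$-sheaf. Since $H$ is invariant, Step 3 and \eqref{ck} show that the map of sheaves $u_*H\ra(u_*H)(-\times\D)$ is an equivalence on every $W_t$. It is an equivalence by Corollary \ref{conservative}.
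\end{proof}

\section{The main theorem}\label{mainthm}

We first treat the situation of Assumption \ref{assu}.

\begin{thm}\label{local}
Let $U$ be an untilt and let $S$ be any base. The functor
\[
\rho_{U*}\colon\RigH^{\D}_\tau(U)\ra\Psh(\Tub)
\]
is fully faithful, and its essential image contains $\rho_{S*}F$ for all $F\in\RigH^{\D}_\tau(S)$. In particular this image is the same for all untilts.
\end{thm}

\begin{proof}
Let $F\in\RigH^{\D}_\tau(U)$. By Proposition \ref{core} with $S=U$, the unit $F\ra u_*u^*F$ is a map of sheaves, and by the triangle identity it is an equivalence on every $W_t$. So it is an equivalence by Corollary \ref{conservative}. Hence $u^*\simeq q^*\rho_{U*}$ is fully faithful on $\RigH^{\D}_\tau(U)$. By Lemma \ref{contract}(2), so is $\rho_{U*}$.

Now let $F\in\RigH^{\D}_\tau(S)$ and put $F'=u_*q^*\rho_{S*}F$. By Proposition \ref{core} we have $F'\in\RigH^{\D}_\tau(U)$ and $q^*\rho_{U*}F'\simeq q^*\rho_{S*}F$. Applying $q_*$ and Lemma \ref{contract}(2) gives $\rho_{U*}F'\simeq\rho_{S*}F$.
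\end{proof}

\begin{thm}\label{main}
Let $\tau\in\{\an,\Nis,\et\}$. Let $P$ be an admissible perfectoid space of characteristic $p$ and let $S$ be an admissible space over $\mcY(P)$. There is a functor
\[
\mfF_S\colon\RigH^{\D}_\tau(P)\ra\RigH^{\D}_\tau(S),
\]
natural in the pair $(P,S)$, with the following properties.
\begin{enumerate}
\item It preserves colimits and finite products, and $\mfF_P$ is the identity.
\item If $S$ is an untilt of $P$, then $\mfF_S$ is an equivalence.
\item If $P$ is affinoid perfectoid and $S$ is a base for $\varpi$, then $\mfF_SL\rho_P^*\simeq L\rho_S^*$ on $\Psh(\Tub_\varpi)$. In particular $\mfF_S(LW^P_t)\simeq LW^S_t$.
\end{enumerate}
\end{thm}

\begin{proof}
{\it Step 1}: Suppose that $P$ is affinoid perfectoid and that $S$ is a base for $\varpi$. Apply Theorem \ref{local} with $U=P$. It says that $L\rho_P^*$ is a localization, and that $L\rho_S^*$ inverts every map which $L\rho_P^*$ inverts. So there is a unique colimit-preserving functor $\mfF_S$ as in (3), namely $L\rho_S^*\rho_{P*}$. It preserves finite products by Proposition \ref{lex}. If $S$ is an untilt, then $L\rho_S^*$ is the same localization, so $\mfF_S$ is an equivalence.

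{\it Step 2}: We rephrase the construction so that $\varpi$ can vary. Let $\Tub^+_\varpi$ be the category of pairs $(\varpi_1,t)$, where $\varpi_1$ is a pseudo-uniformizer dividing $\varpi$ and $t\in\Tub_{\varpi_1}$. There are morphisms $(\varpi_1,s)\ra(\varpi_2,t)$ only if $\varpi_2\mid\varpi_1$. They are then the families of maps $Q_s(C^+/I_1)\ra Q_t(C^+/I_2)$, indexed by the geometric points of $P$, which are given by a tuple of polynomials over $V$. Here $I_k$ is the ideal attached to $\varpi_k$. The sheaves $Q_t^S$ define a colimit-preserving functor $\rho_S^{+*}$ on $\Psh(\Tub^+_\varpi)$.

Let $\iota\colon\Tub_\varpi\ra\Tub^+_\varpi$ be the inclusion, which is fully faithful. We claim that the canonical map $\rho_S^*\iota^*\ra\rho_S^{+*}$ is an equivalence. It suffices to check this on the stalks of a representable presheaf $(\varpi_1,t)$, where the map is
\[
\varinjlim_{(s,\zeta)\in\mcN_x^{\mathrm{op}}}\Hom((\varpi,s),(\varpi_1,t))\ra Q_t(\bar O/I_1).
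\]
For surjectivity, lift a point to $\xi\in\bar O^n$ and apply Lemma \ref{refine} to $(\ba^n,\xi)$ and the conditions $g_i(\xi)\in\varpi_1\bar O$. For injectivity, apply it to the difference of two tuples, with $b_j\in I_1$.

The functor $\iota^*$ is a localization. Hence $L\rho_P^{+*}$ is a localization, and $\mfF_S$ is the unique factorization of $L\rho_S^{+*}$ through it.

{\it Step 3}: Let $\mcA$ be the category of pairs $(P,S)$ with $P$ affinoid perfectoid and $S$ an affinoid over $\mcY(P)$. Let $\mcA^+$ be the category of triples $(P,S,\varpi)$ such that $S$ is a base for $\varpi$. A morphism $(P',S',\varpi')\ra(P,S,\varpi)$ is a morphism of pairs such that $\varpi$ divides $\varpi'$ on $P'$. The category $\Tub^+_\varpi$ is contravariant on $\mcA^+$. The sheaves $Q^S_t$ are compatible with pullback, being quotients of $W^S_t$ by open polydiscs. So $L\rho_P^{+*}$ and $L\rho_S^{+*}$ are natural transformations on $\mcA^+$. The first is objectwise a localization, so the functors $\mfF_S$ also form a natural transformation on $\mcA^+$.

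The projection $\mcA^+\ra\mcA$ is a cartesian fibration. Its fibers are non-empty: since $p$ is topologically nilpotent on $S$, any sufficiently high $p$-power root of a pseudo-uniformizer will do. They are directed, because any two pseudo-uniformizers are divisible by a third. Kan extension along the projection is computed on these weakly contractible fibers, so restriction of functors from $\mcA$ to $\mcA^+$ is fully faithful. Hence the transformation descends uniquely to $\mcA$.

Finally, every admissible pair has an open cover by objects of $\mcA$, and both sides satisfy hyperdescent for open covers. So the transformation extends uniquely to all pairs. Properties (1) and (2) can be checked locally, where they were proved in Step 1.
\end{proof}

By Example \ref{dR}, the theorem applies to theories which the usual categories of motives do not see. It also specializes to those categories.

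\begin{cor}\label{coeff}
Let $S$ be an admissible perfectoid space and $\Lambda$ a commutative ring spectrum. The functor $\mfF_S$ induces monoidal equivalences
\[
\RigH_\tau(S^\flat)\simeq\RigH_\tau(S),\qquad\RigSH^{(\eff)}_\tau(S^\flat,\Lambda)\simeq\RigSH^{(\eff)}_\tau(S,\Lambda),
\]
and an equivalence between the categories obtained by inverting the pointed object $\PP^1$ in the pointed versions of $\RigH^{\D}_\tau(S^\flat)$ and $\RigH^{\D}_\tau(S)$.
\end{cor}

\begin{proof}
Each category is obtained from $\RigH^{\D}_\tau$ by changing coefficients, by contracting $\B^1$, or by inverting $\T^1$ or $\PP^1$. Contractibility and invertibility of an object are local on $S$. So it suffices to show that $\mfF_S$ preserves these pointed objects when $S$ is a base. Now $L\B^1\simeq L\rho_S^*h_{\ba}$. Also $\rho_S^*(h_{\ba}^\times)=(\mcO^+/I)^\times$ is the quotient of $\T^1$ by $1+\varpi^2\D$, so $L\T^1\simeq L\rho_S^*(h_{\ba}^\times)$. These equivalences are compatible with the two inclusions $\T^1\ra\B^1$ whose pushout is $\PP^1$. The same holds over $S^\flat$, and we conclude by Theorem \ref{main}(3).
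\end{proof}

In the \'etale topology the Frobenius map is automatically invertible.

\begin{prop}\label{frob}
Let $P$ be an admissible perfectoid space of characteristic $p$, with Frobenius $\varphi$. For $X\in\RigSm/P$ the relative Frobenius $X\ra\varphi^*X$ is invertible in $\RigH^{\D}_{\et}(P)$.
\end{prop}

\begin{proof}
We may assume that $P$ is affinoid perfectoid. For $F\in\RigH^{\D}_{\et}(P)$, the maps $F(\varphi^*X)\ra F(X)$ form a map of sheaves. By Corollary \ref{conservative} we may take $X=W_t$. Then $\varphi^*X=W_{t'}$ for a tube $t'\in\Tub_{\varpi^p}$. Let $I'$ be the ideal attached to $\varpi^p$. The $p$-th power map $\mcO^+/I\ra\mcO^+/I'$ is injective. It is surjective \'etale locally, as one sees by solving $y^p-\varpi^{3p}y=f$. So it identifies the \'etale sheaves associated to $Q_t$ and $Q_{t'}$, and we conclude by \eqref{value}.
\end{proof}

\begin{cor}[\cite{vezz-fw}]\label{recover}
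For a perfectoid field $K$ and a $\Q$-algebra $\Lambda$ there is a monoidal equivalence $\RigDM^{\eff}_{\et}(K^\flat,\Lambda)\simeq\RigDM^{\eff}_{\et}(K,\Lambda)$.
\end{cor}

\begin{proof}
With these coefficients \'etale sheaves are hypercomplete \cite[Proposition 2.4.19]{agv}, so $\RigSH^{\eff}_{\et}$ is the category $\RigDA^{\eff}_{\et}$ of \cite{vezz-fw}. By \cite{vezz-DADM}, the category $\RigDM^{\eff}_{\et}$ agrees with it in characteristic $0$, and with its localization at relative Frobenius maps over $K^\flat$. Now apply Proposition \ref{frob} and Corollary \ref{coeff}.
\end{proof}

\begin{cor}\label{curve}
Let $P$ be as in Proposition \ref{frob} and let $\mcX(P)$ be its relative Fargues--Fontaine curve. There is a functor $\RigH^{\D}_{\et}(P)\ra\RigH^{\D}_{\et}(\mcX(P))$, preserving colimits and finite products, whose pullback to each untilt $S$ over $\Q_p$ is the equivalence $\mfF_S$.
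\end{cor}

\begin{proof}
We use Frobenius as in \cite{lbv}. By Proposition \ref{frob} and naturality, there are natural equivalences $\mfF_{\mcY(P)}\simeq\mfF_{\mcY(P)}\varphi^*\simeq\varphi^*\mfF_{\mcY(P)}$. So the restriction of $\mfF_{\mcY(P)}$ to $\{p\neq0\}$ descends to the quotient $\mcX(P)=\{p\neq0\}/\varphi^{\Z}$. The last claim is again naturality.
\end{proof}

\section{Optimality of the open disc}\label{optimal}

Let $P$ be affinoid perfectoid of characteristic $p$ and finite Krull dimension, and let $U$ be an untilt. We now let $\varpi$ vary among the pseudo-uniformizers for which $U$ is a base. The following definition makes no reference to homotopies.

\begin{dfn}
Let $F$ and $F^\flat$ be $\tau$-sheaves on $\RigSm/U$ and $\RigSm/P$. We say that $F^\flat$ is a \emph{tilt} of $F$ if for every $\varpi$ there are a presheaf $G$ on $\Tub_\varpi$ and equivalences
\[
F(W^U_t)\simeq G(t)\simeq F^\flat(W^P_t),
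\]
natural on the categories $\wTub$ attached to $U$ and to $P$ respectively.
\end{dfn}

\begin{thm}\label{sharp}
For a $\tau$-sheaf $F$ on $\RigSm/U$ the following are equivalent.
\begin{enumerate}
\item $F$ is $\D$-invariant.
\item $F$ has a tilt.
\item For every $\varpi$ and all $s,t\in\Tub_\varpi$, two maps $W^U_s\ra W^U_t$ given by polynomials over $\mcO^+(U)$ which are congruent modulo $\varpi^3$ induce homotopic maps on $F$.
\end{enumerate}
In this case every tilt of $F$ is equivalent to $\mfF_U^{-1}F$.
\end{thm}

\begin{proof}
If (1) holds, then $\rho_{U*}F\simeq\rho_{P*}\mfF_U^{-1}F$ for every $\varpi$ by Theorem \ref{main}, and (2) follows. Clearly (2) implies (3).

Assume (3) and fix some $\varpi$. Let $\B_k=\{|\chi|\leq|\varpi^{-1/p^k}|\}$, and let $F^\dagger$ be the analytic sheaf associated to $X\mapsto\varinjlim_kF(X\times\B_k)$. The projection gives $i\colon F\ra F^\dagger$, and the zero section gives a retraction $r$ of $i$. We claim that $i$ is an equivalence.

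Fix a point $x\in X$ and an integer $k$. The inclusion $\B_{k+1}\subset\B_k$ is isomorphic to $c_k\colon\B^1\ra\B^1$. Choose a $p$-power root $\varpi_1$ of $\varpi$ with $\varpi_1^3\mid c_k$. By Proposition \ref{basis}, the inclusion of some neighborhood $X'$ of $x$ factors through $W_t$ with $t\in\Tub_{\varpi_1}$. The restriction map
\[
F(X\times\B_k)\ra F(X'\times\B_{k+1})
\]
then factors through the endomorphism $c_k^*$ of $F(W_t\times\B^1)$, which is homotopic to $0^*$ by (3). It follows that every map from a finite complex to $F^\dagger_x$ is freely homotopic to its composite with $ir$. So $i_x$ is surjective on $\pi_0$, and $r_x$ has trivial kernel on all homotopy groups. As $ri$ is the identity, $i_x$ is an equivalence. The claim follows from Remark \ref{stalks}.

Now $F(X\times\D)$ is the limit of the spaces $F(X\times\B^1)$ along the maps $c_k^*$. Each $c_k^*$ factors through $F^\dagger(X)\simeq F(X)$, compatibly with the maps from $F(X)$. So the limit is $F(X)$, which proves (1).

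This argument uses only the roots of one $\varpi$. It therefore also shows that any tilt $F^\flat$ is $\D$-invariant. By Lemma \ref{contract}(2) we get $\rho_{U*}F\simeq G\simeq\rho_{P*}F^\flat$, and $F^\flat\simeq\mfF_U^{-1}F$ by Theorem \ref{local}.
\end{proof}

For the analytic affine line $\A^1$, no other construction can give an equivalence either.

\begin{prop}\label{A1}
Let $K$ be a perfectoid field of characteristic $0$. The $\infty$-categories of $\A^1$-invariant \'etale sheaves on $\RigSm/K$ and on $\RigSm/K^\flat$ are not equivalent.
\end{prop}

\begin{proof}
In each category, let $E$ be the colimit of the constant diagram on $B(\Z/p)$ whose value is the final object. Over $K^\flat$, the Artin--Schreier cover exhibits $\A^1$ as the quotient of $\A^1$ by a free action of $\Z/p$. So $E$ is final.

Over $K$, let $F(X)$ be the groupoid of $\mu_p$-torsors on $X_{K(\mu_p)}$. As $F(K)$ has fundamental group $\Z/p$, the map $F(K)\ra\Map(B(\Z/p),F(K))$ is not an equivalence. So $E$ is not final, provided that $F$ is $\A^1$-invariant.

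To see this, note that $\A^1$ is geometrically connected. We must therefore show that a trivialization of a torsor along the zero section extends to $X\times\Delta$, for each closed disc $\Delta\subset\A^1$ around $0$. The extension is unique, so the question is \'etale local on $X$. By spreading out, it can be checked over geometric points of $X$. There, on any larger closed disc, the torsor is given by the $p$-th roots of a unit $1+f$ with $f(0)=0$ and $\|f\|<1$. If this disc is large enough, then the binomial series for $(1+f)^{1/p}$ converges on $\Delta$.
\end{proof}

\begin{rmk}
Three questions are not settled here. We use finite Krull dimension through Remark \ref{stalks}, and we do not know whether it is necessary. In the \'etale topology we treat sheaves, and we do not prove that $\mfF_S$ preserves hypercompleteness. Finally, we say nothing about Nisnevich motives with Voevodsky transfers and integral coefficients.
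\end{rmk}

\appendix

\section{Approximation results}\label{approx}

The first proof is a linearization argument of the kind used in Elkik's approximation theorem \cite{elkik} and in N\'eron desingularization.

\begin{proof}[Proof of Proposition \ref{lifting}]
We begin with $N=2$. Let $E\ra B$ be a surjection from a polynomial $A$-algebra, possibly in infinitely many variables, and let $\mfa$ be its kernel. By hypothesis the sequence
\[
0\ra\mfa/\mfa^2\xrightarrow{d}\Omega_{E/A}\otimes_EB\ra\Omega_{B/A}\ra0
\]
is exact and its last term is flat. Lift $\xi$ to $\tilde\xi\in E^n$, so that $f_i(\tilde\xi)\in\mfa$. Let $\partial f$ be the Jacobian matrix of $f=(f_1,\ldots,f_m)$ at $\xi$. Consider the linear system
\[
\partial f\cdot v=f(\tilde\xi),\qquad v\in(\mfa/\mfa^2)^n.
\]
It has the solution $v=d\tilde\xi$ in the larger module $\Omega_{E/A}\otimes_EB$. The sequence remains exact after tensoring with the cokernel of $\partial f\colon B^n\ra B^m$, so the system has a solution in $\mfa/\mfa^2$. Lift this solution to $v\in\mfa^{\oplus n}$ and put $\sigma=\tilde\xi-v$. By Taylor's formula, $f_i(\sigma)\in\mfa^2$ for all $i$. These relations involve only finitely many variables and finitely many elements of $\mfa$. The variables give $z$ and $\zeta$, and the elements generate $J$.

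Suppose now that $(\zeta,J,\sigma)$ works for $N$. Apply the case $N=2$ to generators of $J$ and their common zero $\zeta$. We obtain $(\zeta',J',\sigma')$ such that substitution of $\sigma'$ maps $J$ into $J'^2$. Then $(\zeta',J',\sigma\circ\sigma')$ works for $2N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basis}]
{\it Step 1}: We reduce to a rational subspace of a ball. After shrinking, $X$ is open in a space $Y_1$ which is finite \'etale over a rational subspace $Y\subset\B^d_U$. Shrinking $Y$, Lemma \ref{hensel} gives a retraction onto $Y_1$ from an open subspace of $\B^{d+1}_U$. Then $X$ is a retract of its preimage. It suffices to prove the statement for a rational neighborhood of $x$ in this preimage.

{\it Step 2}: Put $A=\mcO^+(U)$ and $O=\mcO^+_{X,x}$. By Step 1 and the density of polynomials, we may assume that
\[
X=\{|f_i|\leq|f|\text{ for }0\leq i\leq m\}\subset\B^n_U,
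\]
where $f$ and the $f_i$ are polynomials over $A$, and $f_0=\varpi^{N-1}$ for some $N\geq3$. Let $\xi\in O^{n+m+1}$ consist of the coordinates of $\B^n_U$ and the functions $f_i/f$. It solves the system $f_i-fy_i=0$.

The rings $A$ and $O$ are $\varpi$-torsion free. So the cotangent complex of $A/\varpi^N\ra O/\varpi^N$ reduces to $\LL_{\bar O/\bar V}$ modulo the nilpotent ideal generated by $I$. By Proposition \ref{flat} it is a flat module in degree $0$. Apply Proposition \ref{lifting} to this ring map, to the system above and to the exponent $N$. Lift $\sigma$ and generators $g_1,g_2,\ldots$ of $J$ to $A[z]$, and lift $\zeta$ to $O$. Then $g_j(\zeta)\in\varpi^NO$, and $\xi=\sigma(\zeta)+\varpi^Nv$ for some tuple $v$ in $O$.

Let $t$ be the tube with variables $(z,w)$ and equations $g_j(z)$, where $w$ has the same length as $\xi$. On $W_t$ we have $|g_j|\leq|\varpi|$. So the tuple $\sigma(z)+\varpi^Nw$ satisfies $|f_i-fy_i|\leq|\varpi^N|$ on $W_t$, for all $i$. The case $i=0$ gives $|f|\geq|\varpi^{N-1}|$, and then the other cases give $|f_i|\leq|f|$. Hence the first $n$ components of this tuple define a map $W_t\ra X$.

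The germs $(\zeta,v)$ define a map $X'\ra W_t$ on a neighborhood $X'$ of $x$. Since $\xi=\sigma(\zeta)+\varpi^Nv$, the composite $X'\ra W_t\ra X$ is the inclusion once $X'$ is small enough.
\end{proof}

\end{document}
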